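# A convergent local quasiparticle description of nonequilibrium spin-½ fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quasiparticle action that is local in time is constructed for spin-½ fields far from thermal equilibrium. With the help of auxiliary spinor fields, it resums the whole of a nonlocal, nonstationary, self-consistent one-loop self energy to any prescribed accuracy $\epsilon$. The construction applies to a Yukawa theory with a given scalar propagator that is analytic and decays exponentially. It needs no weak-coupling or adiabatic approximation, and allows a chemical potential, CP violation and an arbitrary Dirac and flavour structure. The gap equations are ordinary differential equations. We prove that their solution exists for all time, respects the exclusion principle exactly, and converges to that of the Kadanoff–Baym equations. The number of auxiliary fields is of order $\ln^2(1/\epsilon)$, independent of the duration of the evolution, and this order cannot be reduced in general.

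## I. INTRODUCTION

The evolution of fermions in the early universe, or in the matter produced by a heavy-ion collision, must often be followed over many relaxation times. Perturbation theory is useful over such periods only if its lowest-order propagators already contain the effects of scattering. Extending a method devised for scalars [1], Lawrie and McKernan [2] achieved this by means of a counterterm that is local in time and is chosen to cancel part of the self energy. They solved for the propagators with CP invariance, zero chemical potential and four of the sixteen Dirac matrices. Their counterterm cancels the self energy only on shell and cannot describe additional branches of the dispersion relation. They judged a cancellation of the whole nonlocal self energy to be impractical, and gave no estimate of the remainder.

Several routes have been followed since. The nonlocal Kadanoff–Baym equations can be integrated numerically [3], with the stored history compressed or truncated [4]. Quasiparticle treatments now include particle–antiparticle coherence [5] and finite density [6]. The generalized Kadanoff–Baym ansatz leads to local equations [7], and Markovian master equations can be exponentially accurate at weak coupling [8], but neither has an error that can be made arbitrarily small at fixed coupling. A nonstationary self energy can be represented by undamped auxiliary fields [9], whose number in general grows with the time interval.

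The work closest to ours uses *damped* auxiliary fields [10]. For a given stationary bath, their number need be only polylogarithmic in the accuracy [11], and can be independent of the time interval [12]. Huang, Park, Chan and Lin [13] give a condition under which such a representation is completely positive. Trowbridge [14] extends the polylogarithmic count to certain special types of driven bath, and proves a $\ln^2$ lower bound for gapless baths at zero temperature. He also treats a self-consistent problem, that of dynamical mean-field theory. There the time interval must be short enough for an iteration to contract, and the polylogarithmic count is conditional on the regularity of the iterates.

Here we treat a self energy that depends on two times separately and is generated by the propagator being calculated. Its regularity must therefore be proved, and the auxiliary couplings must be found as the evolution proceeds, without knowledge of the future. We show that this can be done for all time and at any coupling, with exact positivity, using $O(\ln^2(1/\epsilon))$ fields. To our knowledge, no such result has been available.

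Section II describes the local action for a multiplet of spinors, and Section III collects exact properties of 2-point functions with a nonlocal self energy. In Section IV we specify the model, write down the gap equations and state the result. Sections V and VI establish the existence and accuracy of their solution, and the corresponding action is constructed in Section VII. Section VIII shows that the number of fields is of the least possible order. The scope of the result is discussed in Section IX.

## II. DISSIPATIVE PERTURBATION THEORY FOR A SPINOR MULTIPLET

We consider a spatially homogeneous state, and usually suppress the momentum $k$. The field $\psi$ has $d$ Dirac and flavour components. Its single-particle Hamiltonian $h(t)$ is any Hermitian matrix, such as $\gamma^0(\boldsymbol\gamma\cdot\mathbf k+m(t))$. We write
$$
G^>_{\alpha\beta}(t,s)=\langle\psi_\alpha(t)\psi^\dagger_\beta(s)\rangle,\qquad
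G^<_{\alpha\beta}(t,s)=\langle\psi^\dagger_\beta(s)\psi_\alpha(t)\rangle . \tag{2.1}
$$
The initial values are $N^<$ and $N^>=1-N^<$, where $0\le N^<\le1$ is arbitrary. In particular, $N^<$ may be a Fermi–Dirac distribution with any chemical potential.

Let $\Psi$ consist of $\psi$ and some auxiliary fields. On the two real-time branches of the closed time path, we take the lowest-order action $\int dt\,\Psi_a^\dagger{\cal D}_{ab}\Psi_b$ with
$$
{\cal D}=\begin{pmatrix} i\partial_t-H+\frac i2(\Gamma^>-\Gamma^<)& i\Gamma^<\\ -i\Gamma^>&-i\partial_t+H+\frac i2(\Gamma^>-\Gamma^<)\end{pmatrix}, \tag{2.2}
$$
where $H(t)$ and $\Gamma^\gtrless(t)$ are Hermitian. When $\Gamma^\gtrless\ge0$, this is the action of a Lindblad evolution [15], and we call it completely positive.

Set $X=iH+\frac12(\Gamma^>+\Gamma^<)$, and define ${\cal U}$ by $\partial_t{\cal U}(t,s)=-X(t){\cal U}(t,s)$ and ${\cal U}(s,s)=1$. For initial values ${\bf N}^\gtrless$ whose sum is 1, the Wightman functions are
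$$
{\bf G}^\gtrless(t,s)={\cal U}(t,0){\bf N}^\gtrless{\cal U}(s,0)^\dagger+\int_0^{\min(t,s)}\!du\;{\cal U}(t,u)\Gamma^\gtrless(u)\,{\cal U}(s,u)^\dagger . \tag{2.3}
$$
Indeed, these obey ${\bf G}^>+{\bf G}^<={\cal U}(t,s)$ for $t\ge s$, and
$$
\partial_t{\bf G}^\gtrless=-X{\bf G}^\gtrless+\theta(s-t)\Gamma^\gtrless({\bf G}^>+{\bf G}^<).
$$
Substitution then shows that ${\cal D}S=i\delta(t-s)$ is solved by
$$
S=\begin{pmatrix}{\bf G}^>&-{\bf G}^<\\ {\bf G}^>&-{\bf G}^<\end{pmatrix}\theta(t-s)+\begin{pmatrix}-{\bf G}^<&-{\bf G}^<\\ {\bf G}^>&{\bf G}^>\end{pmatrix}\theta(s-t).
$$

The action of Ref. [2] is a special case of (2.2) without auxiliary fields. When auxiliary fields are present, integrating them out produces a nonlocal counterterm for $\psi$. Subtracting the same counterterm from the interaction leaves the full theory unchanged. Our task is to make it cancel the loop self energy.

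## III. EXACT PROPERTIES OF SPINOR 2-POINT FUNCTIONS

We call a kernel Hermitian if $K(t,s)^\dagger=K(s,t)$, and positive if it also defines a nonnegative quadratic form. Matrix norms are operator norms.

Consider a self energy whose two Wightman components are $K^\gtrless(t,s)+\eta\,\delta(t-s)$. Here $\eta\ge0$, and the $K^\gtrless$ are Hermitian, and continuous on each side of $t=s$ up to the diagonal. Factors of $i$ and $\gamma^0$ are absorbed so that physical self energies are positive. With $K=K^>+K^<$, the retarded function $R(t,s)$ vanishes for $t<s$ and obeys
$$
\partial_tR(t,s)=-(ih(t)+\eta)R(t,s)-\int_s^tdu\,K(t,u)R(u,s),\qquad R(s,s)=1 . \tag{3.1}
$$
The Schwinger–Dyson equation is solved by
$$
G^\gtrless(t,s)=R(t,0)N^\gtrless R(s,0)^\dagger+\int_0^t\!du\int_0^s\!dv\,R(t,u)\left[K^\gtrless(u,v)+\eta\delta(u-v)\right]R(s,v)^\dagger . \tag{3.2}
$$
We need three consequences of these formulae.

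The first is a sum rule. The left and right inverses of a Volterra operator coincide, so
$$
\partial_uR(t,u)=R(t,u)(ih(u)+\eta)+\int_u^tdv\,R(t,v)K(v,u).
$$
Integrating $\partial_u[R(t,u)R(s,u)^\dagger]$ over $0<u<s$, we find that $\rho\equiv G^>+G^<$ equals $R(t,s)$ for $t\ge s$. In particular, $\rho(t,t)=1$. If both kernels $K^\gtrless+\eta\delta$ are positive on $[0,T]$, then so are the $G^\gtrless$. The Cauchy–Schwarz inequality then gives
$$
0\le G^\gtrless(t,t)\le1,\qquad \|G^\gtrless(t,s)\|\le1,\qquad\|\rho(t,s)\|\le1\qquad(t,s\le T). \tag{3.3}
$$

The second is the equation of motion obtained by differentiating (3.2):
$$
\begin{aligned}
\partial_sG^\gtrless(t,s)={}&G^\gtrless(t,s)(ih(s)-\eta)+\eta\,\theta(t-s)\rho(t,s)\\
&-\int_0^sdu\,G^\gtrless(t,u)K(u,s)+\int_0^tdu\,\rho(t,u)K^\gtrless(u,s).
\end{aligned} \tag{3.4}
$$

The third compares two positive self energies with the same $h$ and $N^\gtrless$. Let $E^\gtrless$ be the difference of their Wightman components, and let $E^R$ be the difference of the operators in (3.1). In operator notation, $R-R'=-RE^RR'=-R'E^RR$. Hence
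$$
G^\gtrless-G'^\gtrless=RE^\gtrless R'^\dagger-G^\gtrless E^{R\dagger}R'^\dagger-RE^RG'^\gtrless .
$$
Every propagator here is bounded by 1, so for $t,s\le T$,
$$
\|G^\gtrless(t,s)-G'^\gtrless(t,s)\|\le6\int_0^T\!du\left[|\eta-\eta'|+\max_\gtrless\int_0^u\!dv\,\|K^\gtrless(u,v)-K'^\gtrless(u,v)\|\right]. \tag{3.5}
$$

To measure the size of a kernel at time $t$, we use
$$
\|E\|_t^2=\int_0^tds\,e^{t-s}\|E(t,s)\|^2 . \tag{3.6}
$$
Suppose that $\|E\|_t\le\kappa$ for $t\le T$. The Cauchy–Schwarz inequality gives $\int_0^t\|E(t,s)\|ds\le\kappa$. It also bounds $|\int_0^tE(t,s)f(s)ds|^2$ by $\kappa^2\int_0^te^{s-t}|f(s)|^2ds$. The retarded part of $E$ therefore has norm at most $\kappa$ on $L^2[0,T]$, and a Hermitian $E$ has norm at most $2\kappa$.

## IV. GAP EQUATIONS FOR A YUKAWA MODEL

Let the fermions couple to a scalar through $g\phi\,\psi^\dagger V\psi$, where $V$ is Hermitian and $\|V\|\le1$. The model of Ref. [2] has $V=\gamma^0$. We use a finite volume and a momentum cutoff; none of our constants depends on the number of momenta as such. The self-consistent one-loop self energy is
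$$
\Pi_k^\gtrless[G](t,s)=\Pi^\gtrless_{0k}(t,s)+\sum_qD^\gtrless_{k-q}(t,s)\,V G_q^\gtrless(t,s)V . \tag{4.1}
$$
The $D_p^\gtrless$ are the scalar Wightman functions, multiplied by $g^2$ and divided by the volume. The term $\Pi_0^\gtrless$ allows for other species. Both are given positive kernels, which need not be functions of $t-s$. Tadpoles are regarded as part of the given $h(t)$.

By the Schur product theorem, $\Pi^\gtrless[G]$ is positive whenever $G^\gtrless$ is. The Kadanoff–Baym equations are (3.1) and (3.2) with $K^\gtrless=\Pi^\gtrless[G]$ and $\eta=0$.

We assume that $h$, $\Pi_0^\gtrless$ and $D^\gtrless$ are holomorphic when their arguments lie within a distance $a_0\le1$ of the positive time axis. Taking the memory time as the unit, we assume also that in this region
$$
\|h_k(z)\|\le M,\qquad\|\Pi_{0k}^\gtrless(z,w)\|\le Me^{-|{\rm Re}(z-w)|},\qquad|D_p^\gtrless(z,w)|\le\sigma_pe^{-|{\rm Re}(z-w)|}, \tag{4.2}
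$$
with $\sum_p\sigma_p\le\sigma\le M$ and $M\ge1$. The constant $\sigma>0$ is proportional to $g^2$ and need not be small. An example, with $a_0\le\frac12$, is a sum of terms $f(t)f^*(s)\,{\rm sech}(t-s)$, where each $f$ is a bounded holomorphic mode function.

Given $0<\epsilon<1$, we set
$$
a=\min\left\{a_0,\ \frac1{296M},\ \frac1{(240\,d\sigma)^2}\right\},\qquad L=\left\lceil\frac{9\ell(\ell+1)}a\right\rceil , \tag{4.3}
$$
where $\ell\ge2$ is the smallest integer for which
$$
280\,dMLe^{-\ell}\le\epsilon . \tag{4.4}
$$
As $\epsilon\to0$, we have $\ell\sim\ln(1/\epsilon)$ and $L\sim(9/a)\ln^2(1/\epsilon)$.

Our counterterm has components $K^\gtrless+\epsilon\delta$. The $K^\gtrless$ are Hermitian and, for $t>s$,
$$
K^\gtrless(t,s)=\sum_{|n|\le L}c_n^\gtrless(t)\,e^{-\lambda_n(t-s)},\qquad\lambda_n=1+i\omega_n,\qquad\omega_n=\frac{\pi n}{\ell+1}. \tag{4.5}
$$
The small local term will secure positivity. That an added decay channel can serve this purpose was noted for stationary baths in Ref. [11].

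To fix the matrices $c_n^\gtrless$, we use a regularized least-squares fit, as is customary for redundant sets of functions [16]. For a scalar kernel $f$, let ${\cal P}f$ be the sum $\sum_nc_n(t)e^{-\lambda_n(t-s)}$ that minimizes
$$
\Big\|f-\sum_nc_ne^{-\lambda_n(t-s)}\Big\|_t^2+e^{-2\ell}\sum_n|c_n|^2 \tag{4.6}
$$
at each $t$. On matrices, ${\cal P}$ acts entry by entry. It has the form $\Phi(\Phi^\dagger\Phi+e^{-2\ell})^{-1}\Phi^\dagger$, so it is linear and $\|{\cal P}f\|_t\le\|f\|_t$. The gap equations are
$$
K_k^\gtrless={\cal P}\Big[\Pi_{0k}^\gtrless+\sum_q({\cal P}D^\gtrless_{k-q})\,VG_q^\gtrless V\Big], \tag{4.7}
$$
where $G$ is given by (3.1) and (3.2) with $\eta=\epsilon$.

These equations are in fact local. Introduce vectors $(\psi,x_n)$ with $|n|\le2L$, and let ${\sf e}$ embed the $\psi$ block in this space. Define the matrix $Z(t)$ as the generator of the linear system
$$
\dot\psi=-(ih+\epsilon)\psi-\sum_{|n|\le L}(c_n^>+c_n^<)x_n,\qquad\dot x_n=\psi-\lambda_nx_n , \tag{4.8}
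$$
and let $U(t,s)$ be its evolution matrix. Eliminating $x_n$ shows that the $\psi$ block of $U(t,v){\sf e}$ is $R(t,v)$. The $x_n$ block is $\int_v^te^{-\lambda_n(t-s)}R(s,v)ds$.

Let $C^\gtrless(t)$ be the right side of (3.2) at $s=t$, with each $R$ replaced by $U{\sf e}$. Its $(\psi,x_n)$ block is then
$$
C^\gtrless_n(t)=\int_0^tds\,e^{-\lambda_{-n}(t-s)}G^\gtrless(t,s). \tag{4.9}
$$
With $W_n(t)=\int_0^te^{-\lambda_{-n}(t-v)}U(t,v){\sf e}\,dv$, differentiation gives
$$
\dot C^\gtrless=ZC^\gtrless+C^\gtrless Z^\dagger+\epsilon\,{\sf e}{\sf e}^\dagger+\sum_{|n|\le L}\left({\sf e}\,c_n^\gtrless W_n^\dagger+W_nc_n^{\gtrless\dagger}{\sf e}^\dagger\right),\qquad
\dot W_n=(Z-\lambda_{-n})W_n+{\sf e}. \tag{4.10}
$$
The initial values are $C^\gtrless(0)={\sf e}N^\gtrless{\sf e}^\dagger$ and $W_n(0)=0$. Similar equations are familiar for given baths [17].

Let $\hat D^\gtrless_{j,p}(t)$ be the coefficients of ${\cal P}D_p^\gtrless$. Because the $\omega_n$ are equally spaced, the normal equations for (4.7) involve $G$ only through the integrals (4.9):
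$$
\sum_{|j|\le L}\left[\frac{1-e^{-\lambda_{j-n}t}}{\lambda_{j-n}}+e^{-2\ell}\delta_{jn}\right]c^\gtrless_{j,k}
=\int_0^tds\,e^{i\omega_n(t-s)}\Pi_{0k}^\gtrless(t,s)+\sum_q\sum_{|j|\le L}\hat D^\gtrless_{j,k-q}\,VC^\gtrless_{n-j,q}V . \tag{4.11}
$$
The matrix on the left is positive definite, and the integral on the right is a given function of $t$. Thus (4.10) and (4.11) form a closed system of ordinary differential equations with quadratic nonlinearity. It has a unique solution near $t=0$. Uniqueness for the linear equations (4.10) at given $c_n^\gtrless$ shows that this solution satisfies (4.9), and hence (4.7).

We can now state our result. Under the assumptions leading to (4.2), and for every $0<\epsilon<1$:

**(i)** *The solution of (4.10) and (4.11) exists for all $t\ge0$. The counterterm cancels the self energy uniformly in time, in the sense that*
$$
\sup_{t\ge0}\ \|K_k^\gtrless-\Pi_k^\gtrless[G]\|_t\le\epsilon/4 . \tag{4.12}
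$$

**(ii)** *The Kadanoff–Baym equations have a unique solution $G_*$ with positive kernels, and for $t,s\le T$,*
$$
\|G^\gtrless_k(t,s)-G^\gtrless_{*k}(t,s)\|\le\frac{5\epsilon}{4\sigma}\left(e^{6\sigma T}-1\right). \tag{4.13}
$$

**(iii)** *$G$ is exactly the $\psi$ propagator of a completely positive action (2.2) with $4L+2$ auxiliary copies of $\psi$. The coefficients of this action at time $t$ depend only on the evolution up to $t$.*

**(iv)** *There is a model satisfying (4.2) for which any local action that reproduces the self energy to accuracy $\epsilon$ in the norm (3.6), at all times, needs a number of auxiliary components at least of order $d\ln^2(1/\epsilon)$.*

## V. ANALYTIC STRUCTURE OF THE QUASIPARTICLE PROPAGATORS

The fit (4.6) is accurate for analytic functions, but $G$ is not analytic, having a kink at $t=s$. Comparing $G$ with $G_*$ would give an estimate that deteriorates with time. Instead, we show that near each time $G$ is close to some analytic function, at a distance that is a small multiple of the uncancelled self energy.

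Suppose that the gap equations have a solution on $[0,T]$ and that the $K^\gtrless+\epsilon\delta$ are positive there, so that (3.3) holds. Put
$$
E^\gtrless=K^\gtrless-\Pi^\gtrless[G],\qquad\kappa=\max_{k,\gtrless}\ \sup_{t\le T}\|E_k^\gtrless\|_t .
$$
Fix $s_0\in[0,T]$, and let $\Theta$ be the disc $|w-s_0|<a$. We treat $[0,T]$ and $\Theta$ as disjoint sets. For $z\in\Theta$, the symbol $\int_0^z$ means integration along $[0,s_0]$ and then along the radius of $\Theta$ from $s_0$ to $z$.

Consider bounded continuous functions $Y_k^\gtrless(z,w)$, with $z$ in either set and $w\in\Theta$, which are holomorphic in every argument that lies in $\Theta$. We give them the supremum norm. To cover a second argument $u\in[0,T]$, we set $Y(z,u)=Y(u,z^*)^\dagger$ for $z\in\Theta$, and $Y(t,u)=G(t,u)$ for $t\in[0,T]$. Guided by (3.4), define
$$
\begin{aligned}
{\cal F}^\gtrless[Y](z,w)={}&iY^\gtrless(z,w)h(w)-\int_0^wdu\,Y^\gtrless(z,u)\,(\Pi^>+\Pi^<)[Y](u,w)\\
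&+\int_0^zdu\,(Y^>+Y^<)(z,u)\,\Pi^\gtrless[Y](u,w).
\end{aligned} \tag{5.1}
$$
We then define a map ${\cal T}$ by
$$
\begin{aligned}
{\cal T}Y(t,w)&=G(t,s_0)+\int_{s_0}^wdw'\,{\cal F}[Y](t,w'),&&t\in[0,T],\\
{\cal T}Y(z,w)&={\cal T}Y(s_0,z^*)^\dagger+\int_{s_0}^wdw'\,{\cal F}[Y](z,w'),&&z\in\Theta .
\end{aligned} \tag{5.2}
$$
The first term of the second line is evaluated from the first line. This map preserves the holomorphy just described.

On the ball $\|Y\|\le2$, we have $\|\Pi^\gtrless[Y](u,w)\|\le3Me^{-|{\rm Re}(u-w)|}$. The integral of the exponential along any of our paths is at most $2+a\le3$. The three terms of (5.1) are therefore bounded by $2M$, $36M$ and $36M$, and their Lipschitz constants by $M$, $30M$ and $30M$.

The integrals in (5.2) have total length at most $2a$, and $2a\cdot74M\le\frac12$ by (4.3). Hence ${\cal T}$ maps the ball into itself and is a contraction with constant $\frac12$. From now on, $Y$ denotes its fixed point.

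If $\Theta$ is replaced by the real interval $J=\Theta\cap[0,T]$, all the paths remain real. The same estimates make ${\cal T}$ a contraction on continuous functions of real arguments, and its fixed point is the restriction of $Y$. In this real problem, $G$ itself is almost a fixed point. Indeed, (3.3) and (3.4) give
$$
\|\partial_sG^\gtrless(t,s)-{\cal F}^\gtrless[G](t,s)\|\le2\epsilon+3\kappa+\int_s^Tdu\,\|E^\gtrless(u,s)\| .
$$
We integrate this over an interval $[\alpha,\beta]\subset J$ of length at most $a$. After exchanging the order of integration, the Cauchy–Schwarz inequality bounds the last term by
$$
\kappa\sqrt a\int_\alpha^\infty du\,\min\{1,e^{-(u-\beta)/2}\}\le3\kappa\sqrt a .
$$
The whole integral is thus at most $6\sqrt a(\kappa+\epsilon)$. Since (5.2) contains at most two such integrals, $\|G-{\cal T}G\|\le12\sqrt a(\kappa+\epsilon)$. The contraction property now yields
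$$
\|G^\gtrless(t,s)-Y^\gtrless(t,s)\|\le24\sqrt a\,(\kappa+\epsilon),\qquad t\in[0,T],\quad s\in J . \tag{5.3}
$$
Here $Y(t,\cdot)$ is holomorphic in $\Theta$ and bounded by 2. None of the constants depends on $T$ or $s_0$.

## VI. SOLUTION OF THE GAP EQUATIONS

We first estimate the error of the fit for a function that is nearly analytic in this local sense. Let $f$ be a scalar kernel, fix $t$, and write $F(u)=e^uf(t,t-u)$ for $0\le u\le t$. Suppose that for each $u_0\in[0,t]$ there is a function $F_{u_0}$, holomorphic in $|u-u_0|<a$, such that

- $|F_{u_0}|\le A$ throughout this disc;
- $|F-F_{u_0}|\le A'$ at the points of $[0,t]$ in the disc.

We claim that
$$
\|f-{\cal P}f\|_t\le A'+7ALe^{-\ell}. \tag{6.1}
$$

To see this, we join the local functions using cutoffs of Ehrenpreis type [18]. Let $t'=\min(t,2\ell)$, and take centres $u_j=ja/4$ in $[0,t']$. Divide $[-a/8,\,t'+a/8]$ into cells according to the nearest centre. Let $\chi_j$ be the characteristic function of the $j$th cell, convolved with $\ell$ box functions of unit integral and width $a/4\ell$.

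The $\chi_j$ are nonnegative. Their sum is at most 1, and equals 1 on $[0,t']$. At most two are nonzero at any point, and $\chi_j$ is supported within $a/2$ of $u_j$. For $i\le\ell$, its $i$th derivative is bounded by $(8\ell/a)^i$.

On the support of $\chi_j$, Cauchy's estimate bounds the $i$th derivative of $F_{u_j}$ by $A(2\ell/a)^i$. Consequently $\tilde F=\sum_j\chi_jF_{u_j}$ satisfies
$$
|\tilde F|\le A,\qquad|\tilde F^{(\ell)}|\le2A(10\ell/a)^\ell,\qquad|F-\tilde F|\le A'\ \text{ on }[0,t'] .
$$
Its support lies in $(-1,2\ell+1)$, so we may extend it with period $2\ell+2$ and write it as $\sum_np_ne^{-i\omega_nu}$. Parseval's identity gives $\sum_n|p_n|^2\le A^2$.

By (4.3), $\omega_L\ge10e\ell/a$. Integrating by parts $\ell$ times therefore gives $|p_n|\le2Ae^{-\ell}(L/|n|)^\ell$, and the terms with $|n|>L$ sum to at most $4ALe^{-\ell}$. The truncated series differs from $F$ by at most $A'+4ALe^{-\ell}$ on $[0,t']$, and by at most a further $2A$ on $[t',t]$. In the norm of $L^2(e^{-u}du)$, which corresponds to (3.6), the error is at most $A'+6ALe^{-\ell}$. Using $c_n=p_n$ as a trial solution in (4.6) proves (6.1).

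We apply this estimate, under the hypotheses of Section V, to the two terms of
$$
E_k^\gtrless=({\cal P}-1)\Pi_k^\gtrless[G]+{\cal P}\sum_q({\cal P}D^\gtrless_{k-q}-D^\gtrless_{k-q})\,VG_q^\gtrless V . \tag{6.2}
$$
For an entry of $\Pi^\gtrless[G]$, the local analytic function is the corresponding entry of $e^u\Pi^\gtrless[Y](t,t-u)$, with $s_0=t-u_0$. By (4.2) and (5.3), we may take $A=3M$ and $A'=24\sigma\sqrt a(\kappa+\epsilon)$. For $D_p^\gtrless$, we take $A=\sigma_p$ and $A'=0$.

The norm of a matrix kernel is at most $d$ times the largest norm of an entry. Using (4.3) and (4.4), we obtain
$$
\kappa\le24\,d\sigma\sqrt a\,(\kappa+\epsilon)+28\,dMLe^{-\ell}\le\frac{\kappa+\epsilon}{10}+\frac\epsilon{10}.
$$
Hence $\kappa\le2\epsilon/9<\epsilon/4$. Since $\Pi^\gtrless[G]$ is positive and $E^\gtrless$ has operator norm at most $2\kappa$, it follows that
$$
K^\gtrless+\epsilon\delta\ \ge\ \epsilon/2\qquad\text{on }L^2[0,T]. \tag{6.3}
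$$

This was derived on the assumption that the left side is nonnegative, which we can now remove. Let $b(T)$ be the lowest point of the spectrum of $K_k^\gtrless+\epsilon\delta$ on $L^2[0,T]$, minimized over $k$ and the two components. The kernels are locally bounded, so $b(T)$ is continuous and tends to $\epsilon$ as $T\to0$. We have shown that $b(T)\ge0$ implies $b(T)\ge\epsilon/2$. Thus (6.3) and $\kappa<\epsilon/4$ hold for as long as the solution exists.

Each entry of the bracket in (4.7) has norm at most $M+\sigma\le2M$. Comparing the minimum of (4.6) with its value at $c_n=0$, we find that the row of matrices $c^\gtrless=(c_n^\gtrless)$ obeys
$$
\|c^\gtrless(t)\|\le\bar c\equiv2dMe^\ell . \tag{6.4}
$$
The equations (4.10) can therefore be regarded as linear equations with bounded coefficients, and their solution cannot diverge in finite time. This proves (i).

To prove (ii), consider the solutions for two accuracies $\epsilon$ and $\epsilon'$. Let $\Delta(T)$ be their greatest difference over all momenta, both components and $t,s\le T$. From (3.5), (4.1) and (4.12),
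$$
\Delta(T)\le6\int_0^Tdu\left[\tfrac54(\epsilon+\epsilon')+\sigma\Delta(u)\right].
$$
Gronwall's inequality gives
$$
\Delta(T)\le\frac{5(\epsilon+\epsilon')}{4\sigma}\left(e^{6\sigma T}-1\right). \tag{6.5}
$$
As $\epsilon\to0$, the solutions therefore converge, uniformly on bounded intervals, to a pair of positive kernels $G_*^\gtrless$.

By (3.5), they also converge to the propagator (3.2) formed from $\Pi[G_*]$ with $\eta=0$. Hence $G_*$ solves the Kadanoff–Baym equations. Finally, the derivation of (6.5) applies to any positive solution of those equations if we set $\epsilon'=0$. This gives both uniqueness and (4.13).

## VII. CONSTRUCTION OF THE QUASIPARTICLE ACTION

The system (4.8) is local, but is not manifestly that of a completely positive action. We bring it to such a form by a Riccati transformation, of the kind used in the synthesis of time-varying passive networks [19]. A stationary analogue appears in Ref. [13]. What makes the transformation available here at every time is the strict inequality (6.3).

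Fix one of the labels $\gtrless$ and suppress it. Let $r=2L+1$, let $\Lambda={\rm diag}(\lambda_n)$, and let $B$ be a column of $r$ unit $d\times d$ matrices. Then $K(t,s)=c(t)e^{-\Lambda(t-s)}B$ for $t>s$. Define $P(t)$ by
$$
\dot P=-\Lambda P-P\Lambda^\dagger+\epsilon^{-1}(B-Pc^\dagger)(B-Pc^\dagger)^\dagger,\qquad P(0)=\left(\frac{2\bar c^2}\epsilon+\frac\epsilon4\right)^{-1}1 . \tag{7.1}
$$
The last term in $\dot P$ is nonnegative, so $P(t)\ge e^{-2t}P(0)$ while the solution exists. Put $Q=P^{-1}$. For any solution of $\dot x=-\Lambda x+Bf$, differentiation gives
$$
\epsilon|f|^2+2\,{\rm Re}\,f^\dagger cx-\frac d{dt}(x^\dagger Qx)=\epsilon\left|f-\epsilon^{-1}(B^\dagger Q-c)x\right|^2 . \tag{7.2}
$$

To see that $P$ cannot diverge, prescribe $x(t)$ and solve backwards in time with $f=\epsilon^{-1}(B^\dagger Q-c)x$. The right side of (7.2) then vanishes. Writing $x_0=x(0)$, we obtain
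$$
x(t)^\dagger Q(t)x(t)=x_0^\dagger Q(0)x_0+\langle f,(K+\epsilon\delta)f\rangle+2\,{\rm Re}\int_0^tds\,f^\dagger c\,e^{-\Lambda s}x_0 .
$$
By (6.4), the last term is at least $-\frac\epsilon4\|f\|^2-2\bar c^2|x_0|^2/\epsilon$, where $\|f\|$ is the norm in $L^2[0,t]$. With (6.3), the whole expression is at least $\frac\epsilon4(|x_0|^2+\|f\|^2)$.

On the other hand, $|x(t)|\le|x_0|+\sqrt{r/2}\,\|f\|$. Hence $P(t)\le(4+2r)/\epsilon$, and the solution of (7.1) exists for all time.

We now take $\Psi=(\psi,y^>,y^<)$, where each $y^\gtrless$ consists of $r$ copies of $\psi$ and corresponds to $Q^{1/2}x$. Let $X=ih+X^>+X^<$, where $h$ acts on $\psi$ alone and $X^\gtrless$ acts on $(\psi,y^\gtrless)$ as
$$
\begin{pmatrix}X_{\psi\psi}&X_{\psi y}\\ X_{y\psi}&X_{yy}\end{pmatrix}
=\begin{pmatrix}\epsilon/2&cQ^{-1/2}\\ -Q^{1/2}B&\left(Q^{1/2}\Lambda-\partial_tQ^{1/2}\right)Q^{-1/2}\end{pmatrix}. \tag{7.3}
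$$
In the action (2.2), we choose
$$
H=\frac{X-X^\dagger}{2i},\qquad\Gamma^\gtrless=X^\gtrless+X^{\gtrless\dagger},\qquad{\bf N}^<={\rm diag}(N^<,0,1). \tag{7.4}
$$
Thus $y^>$ is initially empty and $y^<$ is initially full. The quadratic form of $\Gamma^\gtrless$ is the left side of (7.2) with $f=\psi$, so $\Gamma^\gtrless\ge0$.

It remains to check the propagator. Eliminating $y^\gtrless$ from $\dot\Psi=-X\Psi$ shows that the $\psi\psi$ block of ${\cal U}(t,u)$ is $R(t,u)$. Its $\psi y^\gtrless$ block is
$$
\alpha_t(u)=-\int_u^tdv\,R(t,v)\,c(v)\,e^{-\Lambda(v-u)}Q(u)^{-1/2}.
$$
This satisfies $\partial_u\alpha_t=RX_{\psi y}+\alpha_tX_{yy}$ and $\alpha_tX_{y\psi}=\int_u^tR(t,v)K^\gtrless(v,u)dv$. Multiplying out the blocks, we find
$$
\begin{aligned}
\left[{\cal U}(t,u)\Gamma^\gtrless{\cal U}(s,u)^\dagger\right]_{\psi\psi}={}&\partial_u(\alpha_t\alpha_s^\dagger)+\epsilon R(t,u)R(s,u)^\dagger\\
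&+\alpha_tX_{y\psi}R(s,u)^\dagger+R(t,u)X_{y\psi}^\dagger\alpha_s^\dagger .
\end{aligned}
$$
Integrate over $0<u<\min(t,s)$. The total derivative gives $-\alpha_t(0)\alpha_s(0)^\dagger$, which cancels the contribution of $y^\gtrless$ to the first term of (2.3). The other three terms give the double integral in (3.2). The $\psi\psi$ block of (2.3) is therefore exactly $G^\gtrless$.

Equations (4.10), (4.11) and (7.1) are all solved forwards in time, so (iii) is established.

## VIII. THE LEAST NUMBER OF AUXILIARY FIELDS

Suppose that a local action has $n$ auxiliary components $y$. We allow any time dependence and do not require positivity. Eliminating $y$ gives the memory kernel
$$
K(t,s)=-X_{\psi y}(t)\,{\cal U}_y(t,s)\,X_{y\psi}(s),\qquad t>s, \tag{8.1}
$$
where ${\cal U}_y$ is generated by $-X_{yy}$. All influence of the past on the future thus passes through an $n$-dimensional space. Rank arguments based on this fact are standard in realization theory, and a bound of the order found below was obtained for gapless baths in Ref. [14]. We need an example that satisfies (4.2).

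Take $D^\gtrless=0$, and let each $\Pi_0^\gtrless$ be $\frac12\varphi(t-s)$ times the unit matrix, where
$$
\varphi(u)=\sum_{\nu=4,8,16,\dots}e^{-4\nu}\left[2k_\nu(u)+k_\nu(u-\nu)+k_\nu(u+\nu)\right],\qquad k_\nu(u)=\frac{\sin\nu u}{\pi u}\,e^{-u^2}. \tag{8.2}
$$
The Fourier transform $\hat k_\nu$ is the characteristic function of $[-\nu,\nu]$ convolved with a normal density of variance 2. It is nonnegative, and exceeds $\frac13$ on $[-\nu,\nu]$. Each bracket in (8.2) has transform $(2+2\cos\nu\omega)\hat k_\nu\ge0$, so the kernel is positive. For $|{\rm Im}\,u|\le2$, each bracket is bounded by a fixed multiple of $\nu e^{3\nu}e^{-|{\rm Re}\,u|}$. Hence (4.2) holds for a suitable $M$.

Fix one value of $\nu$, and consider spinor-valued step functions $f$ on $[0,\nu/4]$ with steps of length $\pi/\nu$. They form a space of dimension $d\lfloor\nu^2/4\pi\rfloor$. For such a function, $|\hat f|^2$ is a function of period $2\nu$ multiplied by $(\sin x/x)^2$, where $x=\pi\omega/2\nu$. The translates of $(\sin x/x)^2$ by multiples of $\pi$ sum to 1. At least a fraction $4/\pi^2$ of $\int|\hat f|^2$ therefore lies in $[-\nu,\nu]$, and
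$$
\langle f,k_\nu*f\rangle\ge\frac4{3\pi^2}\|f\|^2\ge\frac18\|f\|^2 .
$$

Let $f_\nu(t)=f(t-\nu)$. In $\langle f_\nu,\varphi*f\rangle$, the argument of $\varphi$ lies between $3\nu/4$ and $5\nu/4$. The term $e^{-4\nu}k_\nu(u-\nu)$ contributes at least $\frac18e^{-4\nu}\|f\|^2$. Every other term has an argument of modulus at least $\nu/4$, and together they contribute $O(\nu e^{-\nu^2/16})\|f\|^2$. For all sufficiently large $\nu$, therefore,
$$
|\langle f_\nu,\varphi*f\rangle|\ge\tfrac1{10}e^{-4\nu}\|f\|^2 . \tag{8.3}
$$

If $n<d\lfloor\nu^2/4\pi\rfloor$, some nonzero $f$ satisfies $\int ds\,{\cal U}_y(\nu/2,s)X_{y\psi}(s)f(s)=0$, and then $\langle f_\nu,Kf\rangle=0$. Local terms in the action contribute nothing, because $f$ and $f_\nu$ have disjoint supports. If also $\|K-\varphi\|_t\le\epsilon$ for all $t$, the operator bound following (3.6) and the inequality (8.3) require $\epsilon\ge e^{-4\nu}/10$.

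Choosing $\nu$ to be the largest power of 2 below $\frac14\ln(1/10\epsilon)$, we conclude that, for small $\epsilon$,
$$
n\ge d\left\lfloor\frac{\ln^2(1/10\epsilon)}{256\pi}\right\rfloor . \tag{8.4}
$$
This proves (iv).

## IX. DISCUSSION

We have shown that a lowest-order action can be local in time and still cancel a self-consistent, nonstationary self energy as accurately as desired. The cancellation holds off shell and for all time. Its cost is $O(\ln^2(1/\epsilon))$ auxiliary fields, and the exclusion principle is satisfied exactly at each level of approximation. The quantities to be evolved do not grow in number as time passes.

Several features of Ref. [2] find a place in this description. The occupation numbers $N_k$ and the function $\Delta_k$ of that paper correspond to diagonal and off-diagonal elements of ${\bf G}^<(t,t)$, the latter being particle–antiparticle coherences of the kind studied in Ref. [5]. The equations (4.10), which replace the Boltzmann equation, also evolve the correlations between $\psi$ and the auxiliary fields. Since $X$ is now a large matrix, the propagator is no longer confined to one particle and one antiparticle branch. Any further structure in $G_*$ is reproduced to the accuracy (4.13).

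Although the error in the self energy is uniform in time, our bound on the error in the propagator grows at the rate $6\sigma$. This rate is of order $g^2$, so at weak coupling the bound grows only on the kinetic time scale. An accuracy $\delta$ in the propagator up to time $T$ requires $O\big([\sigma T+\ln((1+T)/\delta)]^2\big)$ fields. The numerical constants in (4.3) and (4.4) were chosen to keep the estimates simple, and we have not tested the scheme numerically.

The principal restrictions are those of the model. The limit $G_*$ solves the self-consistent one-loop equations with a momentum cutoff and no initial correlations. Vertex corrections remain to be treated as perturbations. The scalar propagator is given, and must be analytic even at equal times. Exponential decay is needed only for uniformity in time. If the data are merely bounded and holomorphic near $[0,T]$, as for undamped scalars, we may take $T$ as the unit of time, and the same proof gives a number of fields that is polynomial in $T$ and quadratic in $\ln(1/\epsilon)$. Extending the uniform result to a scalar that evolves together with the fermions would require a proof that memory decays in a closed interacting system, which we do not have.
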